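\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\vals}{\mathbf{v}}
\newcommand{\allocs}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\EFO}{EFO}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Vic}{Vic}
\DeclareMathOperator{\Buy}{Buy}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\RSB}{RSB}
\DeclareMathOperator{\Est}{Est}

\begin{document}

\title{A 3.65-Approximation to the Envy-free Benchmark via\\ Random Sampling and Buyouts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Ha and Hartline~\cite{HH11} gave a prior-free mechanism whose revenue is a
$30.4$-approximation to the envy-free benchmark $\EFO^{(2)}$ in every
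downward-closed permutation environment. The best published factor for this
problem is now $6.51$, due to Chen, Gravin, and Lu~\cite{CGL15}. We improve it
to $3.65$.

The mechanisms behind both earlier bounds use {\em profit extraction}. They
form an estimate of the valuation profile and collect the envy-free revenue of
that estimate. If the estimate is too high anywhere, then all agents are
rejected. The estimate must therefore be conservative, and much of the revenue
is given up to keep it so. Our mechanism instead uses a nearly unbiased
estimate and recovers the revenue lost to overestimation from other auctions.
It has three parts.

The first part is a random sampling mechanism. It never samples the highest
bidder, and it offers the sampled values as prices to the other agents. When
the sample overstates the demand at some price, the mechanism loses only the
missing sales.

The second part pays for these missing sales. The difficulty is that the
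mechanism optimizes over the sample, so it tends to choose exactly the prices
at which demand is overstated. We bound the loss, for every choice of prices
and every feasibility constraint, by a sum over the record highs of a biased
random walk. In expectation this sum is a fixed linear combination of the
revenues of multi-unit Vickrey auctions, and the total of its coefficients has
a closed form.

The third part reduces the cost of running these auctions. A single-item
Vickrey auction is needed when the top two values are far above the rest, and
multi-unit Vickrey auctions are needed when they are not. A convex combination
spends probability on both cases. We give a {\em buyout auction} that covers
both cases with the same probability mass. It starts as a multi-unit auction
and lets the highest bidder buy out the other winners as her bid grows.

We do not determine the optimal factor. The best known lower bound is about
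$2.42$, and it comes from digital goods~\cite{GHKS04}, where it is
tight~\cite{CGL14}. Whether the digital good factor is attainable in all
downward-closed permutation environments remains open. We show that it is
attainable when there are three agents.

\paragraph{Related Work.}
The envy-free benchmark and permutation environments are due to Hartline and
Yan~\cite{HY11}. After the $30.4$-approximation of~\cite{HH11}, biased sampling
with profit extraction gave the factors $11$ (Ha and Hartline~\cite{HH12}),
$7.5$ (Devanur, Ha, and Hartline~\cite{DHH13}), and $6.51$~\cite{CGL15}. From
this line of work we take the use of a biased sample to select position
weights, and the idea of keeping the highest bidders out of the sample.
Covering different parts of the benchmark by different auctions follows
\cite{HH11} and the decomposition lemma of~\cite{CGL15}. Random sampling
auctions originate with Goldberg, Hartline, and Wright~\cite{GHW01}, and their
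analysis by random walks appears in~\cite{FFHK05,AMS09}. Our buyout auction is
modeled on the optimal three-bidder digital good auction of Hartline and
McGrew~\cite{HM05}, which offers a bidder prices above all the other bids.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and the benchmark.
Section~\ref{sec:sampling} defines the sampling mechanism and compares its
revenue estimate to the benchmark. Section~\ref{sec:error} compares that
estimate to the revenue actually collected. Section~\ref{sec:buyout} gives the
buyout auction, and Section~\ref{sec:mechanisms} assembles the mechanism and
proves the main theorem.

\section{Preliminaries}
\label{sec:prelim}

We work in the model of~\cite{HH11}, described in terms of service
probabilities as in~\cite{DHH13}.

\paragraph{Model.}
There is a set $N$ of $n\ge2$ risk-neutral agents with quasi-linear utilities
and non-negative private values for a service. We rank the agents by their
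bids and break ties by a fixed order on their identities. One agent {\em
outbids} another if she is ranked higher. ``Agent $k$'' is the agent of rank
$k$, so $v_1\ge v_2\ge\dots\ge v_n$. We set $v_k=0$ for $k>n$, and we write
$z^+=\max\{z,0\}$.

In a downward-closed permutation environment, the agents bid, a random
downward-closed set system with a permutation-invariant distribution is
realized, and the mechanism serves a feasible set. Let $\X\subseteq[0,1]^n$ be
the set of vectors of service probabilities that can be obtained in this way.
The set $\X$ is compact, convex, and invariant under permutations of the
coordinates. It is also downward closed: if $\allocs\in\X$ and
$0\le\allocs'\le\allocs$, then $\allocs'\in\X$. We use no other property of
the environment.

A mechanism is given by an allocation rule $\allocs(\cdot)$ with values in $\X$
and a payment rule. By Myerson's characterization~\cite{M81}, it is incentive
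compatible (IC) if each agent's allocation $x(z)$ is non-decreasing in her own
bid $z$ and she pays $zx(z)-\int_0^zx(t)\,dt$. In words, each increase in her
allocation is charged at the bid at which it occurs. We specify only allocation
rules and write $\IC^{\mathcal M}(\vals)$ for the revenue of mechanism
$\mathcal M$. Revenue is linear in the allocation rule.

As in the definitions of \cite{HH11,DHH13}, allocations and payments are
expectations over the randomness of the mechanism and of the set system. The
mechanisms of~\cite{HH11} also remain IC if the set system is realized before
bidding, and the result of~\cite{CGL15} is stated for universally truthful
mechanisms. We do not claim either of these additional properties.

\paragraph{Revenue Analysis.}
Let $\one_k$ be the indicator vector of the first $k$ agents, and let
\[
c_k=\max\{t: t\one_k\in\X\},\qquad c=c_2 .
\]
Set $c_k=c_n$ for $k>n$. The sequence $c_k$ is non-increasing. We assume
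$\X\ne\{0\}$, so every $c_k$ is positive. By downward closure,
\begin{equation}\label{eq:height}
\text{if all $a_k\ge0$ and }\sum\nolimits_k a_k\one_k\in\X,\text{ then }
\sum\nolimits_{k\ge\ell}a_k\le c_\ell\text{ for every }\ell.
\end{equation}

The envy-free revenue of a non-increasing allocation $\allocs$ is
$\sum_k kv_k(x_k-x_{k+1})$, where $x_{n+1}=0$~\cite{HY11}. The benchmark
$\EFO^{(2)}(\vals)$ is the maximum of this revenue over non-increasing
$\allocs\in\X$ for the profile $(v_2,v_2,v_3,\dots,v_n)$. On that profile,
replacing $x_1$ and $x_2$ by their average preserves both revenue and
feasibility. With $a_k=x_k-x_{k+1}$ we therefore have
\begin{equation}\label{eq:efo}
\EFO^{(2)}(\vals)=\max\Big\{\sum_{k=2}^n a_k\,kv_k\;:\;a_k\ge0,\
\sum_{k=2}^na_k\one_k\in\X\Big\}.
\end{equation}
A mechanism is a {\em $\beta$-approximation} if its revenue is at least
$\EFO^{(2)}(\vals)/\beta$ for every $\vals$.

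\paragraph{Vickrey auctions.}
For $\ell<n$, the auction $\Vic_\ell$ serves each of the $\ell$ highest bidders
with probability $c_\ell$. For $\ell\ge n$ it serves no one. It is IC, and in
both cases
\begin{equation}\label{eq:vic}
\IC^{\Vic_\ell}(\vals)=\ell\,c_\ell\,v_{\ell+1}.
\end{equation}

\section{Random Sampling Mechanism}
\label{sec:sampling}

Throughout the paper we fix
\[
\sigma=\tfrac37,\qquad \tau=1-\sigma=\tfrac47,\qquad W=1/\sigma=\tfrac73 .
\]
Every agent other than the highest bidder will be sampled with probability
$\sigma$. If $j$ sampled agents would accept some price, we estimate that
$Wj+1$ agents in all would accept it. We first define the mechanism for a
fixed sample.

\begin{definition}[Mechanism $\mathcal M_S$]\label{d:fixed}
Fix a set of identities $S\subsetneq N$, the {\em sample}. The other agents
form the {\em market}. Let $s_1\ge\dots\ge s_{|S|}$ be the bids of the sample.
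\begin{enumerate}
\item As a function of these bids only, choose $b_1,\dots,b_{|S|}\ge0$ to
maximize $\sum_jb_j(Wj+1)s_j$ subject to $\sum_jb_j\one_{j+1}\in\X$. Denote the
maximum by $\Est(S)$.
\item If the highest bidder is in $S$, serve no one.
\item Otherwise, a market agent {\em wins offer $j$} if she outbids the $j$th
highest sample agent and is among the $j+1$ highest market agents. Her
allocation is the sum of $b_j$ over the offers that she wins. Sample agents are
not served.
\end{enumerate}
\end{definition}

\begin{definition}[Random sampling mechanism, $\RS$]\label{d:rs}
Put each agent other than the highest bidder into $S$ independently with
probability $\sigma$, and run $\mathcal M_S$.
\end{definition}

The distribution of $S$ depends on the bids, so incentive compatibility needs
an argument.

\begin{lemma}\label{l:ic}
$\RS$ is feasible and IC, and $\IC^{\RS}(\vals)=\E[\IC^{\mathcal M_S}(\vals)]$.
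\end{lemma}

\begin{proof}
Fix $S$ and let $\allocs^S$ be the allocation rule of $\mathcal M_S$. The
vector $\allocs^S(\vals)$ is dominated by a permutation of
$\sum_jb_j\one_{j+1}$, so it lies in $\X$. Suppose a market agent raises her
bid. The weights $b_j$ do not change. If the highest bidder was in the market,
this remains true, and the agent still wins every offer that she won before.
Hence $\allocs^S$ is monotone.

Let $\pi(S)=\sigma^{|S|}\tau^{n-1-|S|}$. Since $\allocs^S$ vanishes when the
highest bidder is in $S$, the allocation rule of $\RS$ is
$\sum_{S\subsetneq N}\pi(S)\allocs^S$. The coefficients $\pi(S)$ do not depend
on the bids, so this rule is monotone and its revenue is
$\sum_S\pi(S)\IC^{\mathcal M_S}(\vals)$. On any profile, the coefficients of
the sets that avoid the highest bidder sum to one, and the other sets
contribute nothing. This gives feasibility and the formula for the revenue.
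\end{proof}

The next lemma shows that the expected estimate is almost the benchmark. Let
\[
u=\tau^2v_4+\tau^3v_5+\tau^4v_6 .
\]

\begin{lemma}\label{l:est}
For any $\vals$,
\[
\EFO^{(2)}(\vals)\le\E[\Est(S)]
+c\big[\tau^2v_3-\sigma u+(\tau v_2-2\tau v_3-u)^+\big].
\]
\end{lemma}

\begin{proof}
Let $(a_k)$ attain the maximum in \eqref{eq:efo}. Let $S_k$ be the number of
sample agents among agents $2,\dots,k$, and let $j(k)=\max\{S_k,1\}$. Then
$j(k)+1\le k$. If $S\neq\emptyset$, it is therefore feasible in step 1 of
Definition~\ref{d:fixed} to put weight $a_k$ on offer $j(k)$ for every $k$.
With the convention $s_1=0$ for $S=\emptyset$, this gives
\[
\Est(S)\ge\sum\nolimits_ka_k\,(Wj(k)+1)\,s_{j(k)} .
\]
If $S_k\ge1$, then $s_{j(k)}\ge v_k$. Since $\E[WS_k+1]=k$ and
$\Pr[S_k=0]=\tau^{k-1}$, this case contributes at least $(k-\tau^{k-1})v_k$ to
$\E[(Wj(k)+1)s_{j(k)}]$. If $S_k=0$ and $S\ne\emptyset$, then the highest
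sample agent is some agent $i>k$. For each such $i\le n$ this has probability
$\sigma\tau^{i-2}$. As $(W+1)\sigma=1+\sigma$, we obtain
\[
\E[(Wj(k)+1)s_{j(k)}]\ge kv_k-\delta_k,\qquad\text{where}\quad
\delta_k=\tau^{k-1}v_k-(1+\sigma)\sum_{i>k}\tau^{i-2}v_i .
\]
Define
\[
D=\sum_{i\ge3}\tau^{i-1}(v_i-v_{i+1})=\tau^2v_3-\sigma\sum_{i\ge4}\tau^{i-2}v_i .
\]
Then $0\le D\le\tau^2v_3-\sigma u$. For $k\ge3$ we have
$\delta_k\le\tau^{k-1}(v_k-v_{k+1})\le D$. For $k=2$ we have
\[
\delta_2-D=\tau v_2-2\tau v_3-\sum_{i\ge4}\tau^{i-2}v_i\le\tau v_2-2\tau v_3-u .
\]
The bracket in the statement is thus non-negative and at least every
$\delta_k$. The lemma follows because $\sum_ka_k\le c$ by \eqref{eq:height}.
\end{proof}

\section{Overestimation of Revenue}
\label{sec:error}

We now bound the amount by which $\Est(S)$ exceeds $W$ times the revenue of
$\mathcal M_S$. The bound is in terms of the following random walk. Start at
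$Y_0=0$. In step $t\ge1$, move up by one if agent $t+1$ is sampled and down by
one otherwise. Continue the walk forever by flipping the same biased coin for
fictitious agents $n+1,n+2,\dots$ of value zero.

\begin{definition}[records]\label{d:records}
For $m\ge1$, let $T_m$ be the first time that the walk reaches $m$, with
$T_m=\infty$ if it never does. Let $J_m=(T_m+m)/2$ be the number of upward
steps up to that time, and let $L_m=\min\{T_m,J_m+1\}$. With $w_1=1$ and
$w_m=W$ for $m\ge2$, define
\[
e_\ell=\sum\nolimits_{m\ge1}w_m\Pr[L_m=\ell]\qquad(\ell=1,2,\dots).
\]
\end{definition}

The numbers $e_\ell$ are constants. They do not depend on $n$, $\vals$, or $\X$.

\begin{lemma}\label{l:error}
For any $\vals$,
\[
\E[\Est(S)]\le W\cdot\IC^{\RS}(\vals)+c\,\sigma\max\{v_2,2v_3\}
+\sum_{\ell\ge3}e_\ell\,c_\ell\,v_{\ell+1}.
\]
\end{lemma}

\begin{proof}
Fix the coin flips. Winning offer $j$ is a monotone $0/1$ allocation rule. Let
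$\rho_j$ be its revenue, which is the sum of the winners' threshold bids, and
let $\epsilon_j=(Wj+1)s_j-W\rho_j$. Then
\[
\Est(S)-W\cdot\IC^{\mathcal M_S}(\vals)=\sum\nolimits_jb_j\epsilon_j .
\]

Suppose the $j$th highest sample agent is agent $t+1$, and let $y=Y_t=2j-t$.
She is outbid by $t+1-j=j+1-y$ market agents, one of whom is agent 1. Every
winner of offer $j$ has threshold at least $s_j$. If $y\le0$, the offer has
$j+1$ winners, so $\epsilon_j\le0$. If $y\ge1$, it has $j+1-y$ winners, so
\begin{equation}\label{eq:eps}
\epsilon_j\le\big(1+W(y-1)\big)s_j=\sum\nolimits_{m\le y}w_ms_j .
\end{equation}
For $1\le m\le y$ we have $T_m\le t$. Hence $J_m\le j$ and
$s_j=v_{t+1}\le v_{L_m+1}$.

We treat the records with $L_m\le2$ separately. There are only two ways for
such a record to occur: $m=T_m=1$ and $m=T_m=2$. We claim that for every $j$,
\begin{equation}\label{eq:split}
\epsilon_j\le Z+H_j,\qquad\text{where}\quad
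H_j=\sum_{m:\,J_m\le j,\ L_m\ge3}w_mv_{L_m+1}
\end{equation}
and
\[
Z=\begin{cases}
0&\text{if agent 2 is not sampled,}\\
v_2&\text{if agent 2 is sampled and agent 3 is not,}\\
\max\{v_2,\ (1+2W)v_3-Wv_2\}&\text{if agents 2 and 3 are sampled.}
\end{cases}
\]
The claim is clear when $y\le0$, so let $y\ge1$. In the first two cases it
follows directly from \eqref{eq:eps}. In the third case, \eqref{eq:eps} gives
$\epsilon_1\le v_2$. For $j\ge2$ we use that agent 1 must outbid agent 2 in
order to win anything, by step 2 of Definition~\ref{d:fixed}. Her threshold is
therefore at least $v_2$, which improves \eqref{eq:eps} by $W(v_2-s_j)$. Since
$s_j\le v_3$, we get $\epsilon_j\le(1+W)v_3+H_j-W(v_2-v_3)$. This proves
\eqref{eq:split}.

By \eqref{eq:height}, $\sum_jb_j\le c$ and
$\sum_{j\ge J_m}b_j\le c_{J_m+1}\le c_{L_m}$. Thus
\[
\sum\nolimits_jb_j\epsilon_j\le cZ+\sum_{m:\,3\le L_m<\infty}w_m\,c_{L_m}v_{L_m+1}.
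\]
The last sum has expectation $\sum_{\ell\ge3}e_\ell c_\ell v_{\ell+1}$. Finally,
\begin{align*}
\E[Z]&=\sigma\tau v_2+\sigma^2\max\{v_2,\ (1+2W)v_3-Wv_2\}\\
&=\max\{\sigma v_2,\ 2\sigma v_3-\sigma^2(v_2-v_3)\}
\ \le\ \sigma\max\{v_2,2v_3\}.
\end{align*}
Taking expectations and applying Lemma~\ref{l:ic} completes the proof.
\end{proof}

By \eqref{eq:vic}, the term $e_\ell c_\ell v_{\ell+1}$ is $e_\ell/\ell$ times
the revenue of $\Vic_\ell$. We next compute the sum of these coefficients.

\begin{lemma}\label{l:sum}
We have $e_1=e_2=\frac37$, $e_3=\frac{99}{7^3}$, $e_4=\frac{5715}{7^5}$,
$e_5=\frac{270675}{7^7}$, and
\[
\sum_{\ell\ge1}\frac{e_\ell}{\ell}=\frac{673}{168}-\frac79\ln4-\frac{28}{9}\ln\frac74 .
\]
Consequently $\sum_{\ell\ge6}e_\ell/\ell<0.297$.
\end{lemma}

\begin{proof}
We use two standard facts about the biased walk \cite[Chapter XIV]{F68}. First,
$\Pr[T_1<\infty]=\sigma/\tau=\frac34$. Second, for $t\ge m$ of the same parity
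as $m$,
\[
\Pr[T_m=t]=\frac mt\binom{t}{(t+m)/2}\sigma^{(t+m)/2}\tau^{(t-m)/2}.
\]
The following table lists all pairs $(m,T_m)$ with $L_m\le5$. The terms of
$e_\ell$ appear in the same order as the pairs.
\[
\begin{array}{c|l|l}
\ell&(m,T_m)&e_\ell\\\hline
1&(1,1)&\sigma\\
2&(2,2)&\sigma\\
3&(1,3),\ (3,3)&\sigma^2\tau+\sigma^2\\
4&(1,5),\ (2,4),\ (4,4)&2\sigma^3\tau^2+2\sigma^2\tau+\sigma^3\\
5&(1,7),\ (2,6),\ (3,5),\ (5,5)&5\sigma^4\tau^3+5\sigma^3\tau^2+3\sigma^3\tau+\sigma^4
\end{array}
\]
This gives the stated values of $e_1,\dots,e_5$.

For the sum, note that $L_m=J_m+1$ unless the first $m$ steps all go up. That
event has probability $\sigma^m$, and on it $L_m=J_m=m$. With $1/\infty=0$,
\begin{equation}\label{eq:two}
\sum_{\ell\ge1}\frac{e_\ell}\ell=\sum_{m\ge1}w_m\E\Big[\frac1{L_m}\Big]
=\sum_{m\ge1}w_m\E\Big[\frac1{J_m+1}\Big]+\sum_{m\ge1}\frac{w_m\sigma^m}{m(m+1)} .
\end{equation}
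Let $G(z)=\sum_{j\ge1}\Pr[J_1=j]z^j$. It increases from $0$ to $\frac34$ on
$[0,1]$. By the strong Markov property, the generating function of $J_m$ is
$G^m$, so $\E[1/(J_m+1)]=\int_0^1G(z)^m\,dz$. Conditioning on the first step
gives $G=\sigma z+\tau G^2$, and hence $dz=\frac13(7-8G)\,dG$. The first sum on
the right of \eqref{eq:two} is therefore
\[
\int_0^{3/4}\Big(G+\frac73\cdot\frac{G^2}{1-G}\Big)\frac{7-8G}{3}\,dG
=\frac9{32}+\frac79\Big(\frac{69}{32}-\ln4\Big).
\]
Since $\sum_{m\ge1}\frac{\sigma^m}{m(m+1)}=1+\frac\tau\sigma\ln\tau$, the second
sum is $\frac3{14}+\frac73\big(\frac{11}{14}-\frac43\ln\frac74\big)$. Adding the
two gives the stated total, which is less than $1.1867$. The last claim follows
because $\sum_{\ell\le5}e_\ell/\ell>0.8898$.
\end{proof}

\section{Buyout Auctions}
\label{sec:buyout}

The bounds of Lemmas~\ref{l:est} and~\ref{l:error} contain two kinds of terms.
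Some are multiples of $c_\ell v_{\ell+1}$. The others are positive only when
$v_2$ is much larger than the values below it. The auction of this section
collects one term of each kind. As the highest bid grows, the auction withdraws
service from agents $2,\dots,\ell$, and the highest bidder pays exactly the
revenue that is lost from them.

\begin{definition}[Buyout auction, $\Buy_{\ell,r}$]\label{d:buy}
The parameters are an integer $\ell\ge2$ and a real $r>1$. If $v_{\ell+1}=0$,
serve only agent 1, with probability $c$. Otherwise let
\[
p=\frac{c_\ell}{c}\,v_{\ell+1},\qquad \kappa=r\Big(1-\frac1r\Big)^{\ell},\qquad
g(s)=\frac{\kappa}{(1-s)^{\ell}} .
\]
For $z>0$ put $s=\min\{p/z,\,1/r\}$ and define
\[
A(z)=\frac{g(s)-\kappa}{\ell},\qquad B(z)=1-s\,g(s),\qquad
C(z)=(\ell-1)\int_0^s\frac{t\,g(t)}{1-t}\,dt .
\]
Serve each of agents $2,\dots,\ell$ with probability $c_\ell A(v_1)$, serve
agent 1 with probability
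\[
c_\ell A(v_2)+c\,\big(B(v_2)+C(v_2)-C(v_1)\big),
\]
and serve no one else.
\end{definition}

\begin{lemma}\label{l:buy}
$\Buy_{\ell,r}$ is feasible and IC. With
$\gamma(\ell,r)=r\big(1-(1-1/r)^\ell\big)$, its revenue satisfies
\[
\IC^{\Buy_{\ell,r}}(\vals)\ge\gamma(\ell,r)\,c_\ell\,v_{\ell+1}+c\,(v_2-rv_{\ell+1})^+ .
\]
\end{lemma}

\begin{proof}
Only the $\ell$ highest bidders are served, and while an agent is among them,
$v_{\ell+1}$ does not depend on her bid. We may therefore treat the two cases of
the definition separately. If $v_{\ell+1}=0$, the auction is a scaled
second-price auction with revenue $cv_2$, as claimed. Assume $v_{\ell+1}>0$.

The function $g$ increases from $g(0)=\kappa$ to $g(1/r)=r$. Hence $A$, $B$, and
$C$ are non-negative, and $A$ and $C$ are non-increasing in $z$. Since
$g'=\ell g/(1-s)$, their derivatives with respect to $s$ are
\begin{equation}\label{eq:der}
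\frac{dA}{ds}=\frac{g}{1-s},\qquad
\frac{dB}{ds}=-g-\frac{\ell sg}{1-s},\qquad
\frac{dC}{ds}=(\ell-1)\,s\,\frac{dA}{ds}.
\end{equation}
These sum to zero. Letting $s\to0$ shows that $A+B+C=1$ everywhere. The
allocation is dominated by
\[
A(v_2)\cdot c_\ell\one_\ell+\big(B(v_2)+C(v_2)\big)\cdot c\one_1 ,
\]
which is a convex combination of two points of $\X$. So the auction is feasible.

For monotonicity, fix the other bids and let $h$ be the highest of them. As an
agent raises her bid $z$, her allocation is zero until she enters the top
$\ell$. It is then $c_\ell A(h)$ until she becomes the highest bidder. At that
point it jumps by $cB(h)\ge0$, and afterwards it grows by $c(C(h)-C(z))$. So the
auction is IC.

This description also gives the payments. The bid needed to enter the top
$\ell$ is $v_{\ell+1}$, and $c_\ell v_{\ell+1}=cp$. Each of agents
$2,\dots,\ell$ thus pays $cpA(v_1)$. Agent 1 pays
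\[
cpA(v_2)+cv_2B(v_2)-c\int_{v_2}^{v_1}z\,dC(z).
\]
Wherever $s$ varies with $z$ we have $zs=p$. So \eqref{eq:der} gives
$z\,dC=(\ell-1)p\,dA$, and the last term equals
$c(\ell-1)p\,\big(A(v_2)-A(v_1)\big)$. The total revenue is therefore
\[
c\,\big(\ell pA(v_2)+v_2B(v_2)\big).
\]
If $v_2\le rp$, then $s=1/r$ at $v_2$ and the revenue is $c(r-\kappa)p$.
Otherwise $s=p/v_2$ and the revenue is $c(v_2-\kappa p)$. In both cases it equals
$c(r-\kappa)p+c(v_2-rp)^+$. The lemma follows because $r-\kappa=\gamma(\ell,r)$
and $p\le v_{\ell+1}$.
\end{proof}

\section{Designed Mechanisms}
\label{sec:mechanisms}

Our mechanism is a convex combination of the sampling mechanism, four buyout
auctions, and Vickrey auctions.

\begin{definition}[Random sampling with buyouts, $\RSB$]\label{d:rsb}
Assign weights to mechanisms as follows.
\begin{enumerate}
\item $\RS$ has weight $W=\frac73$.
\item For $\ell=2,\dots,5$, the auction $\Buy_{\ell,r_\ell}$ has weight
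$\alpha_\ell$, where
\[
\begin{array}{c|cccc}
\ell&2&3&4&5\\\hline
r_\ell&2&3&5&7\\
\alpha_\ell&0.79&0.071&0.089&0.05\\
\gamma(\ell,r_\ell)&3/2&19/9&369/125&9031/2401
\end{array}
\]
\item $\Vic_5$ has weight $0.019$, and $\Vic_\ell$ has weight $e_\ell/\ell$ for
every $\ell\ge6$.
\end{enumerate}
Let $\beta$ be the total weight. $\RSB$ runs each of these mechanisms with
probability equal to its weight divided by $\beta$.
\end{definition}

The weights of the buyout auctions are chosen to cover all the terms that
involve $v_2$.

\begin{lemma}\label{l:hinge}
For any $\vals$,
\[
\sigma(v_2-2v_3)^++(\tau v_2-2\tau v_3-u)^+\le
\sum_{\ell=2}^5\alpha_\ell\,(v_2-r_\ell v_{\ell+1})^+ .
\]
\end{lemma}

\begin{proof}
We first show that
\[
0.42\,v_3+u\ \ge\ (0.42+\tau^2)v_4+\tau^3v_5+\tau^4v_6
\ \ge\ 0.213\,v_4+0.445\,v_5+0.35\,v_6
=\sum_{\ell=3}^5\alpha_\ell r_\ell v_{\ell+1}.
\]
The first inequality uses $v_3\ge v_4$. In the second, the partial sums of the
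coefficients on the left exceed $0.74$, $0.93$, and $1.03$, while those on the
right are $0.213$, $0.658$, and $1.008$. It therefore follows from
$v_4\ge v_5\ge v_6\ge0$.

Now $\tau=(\alpha_2-\sigma)+0.21$ and $\alpha_3+\alpha_4+\alpha_5=0.21$. Hence
\[
\tau v_2-2\tau v_3-u\le(\alpha_2-\sigma)(v_2-2v_3)
+\sum_{\ell=3}^5\alpha_\ell(v_2-r_\ell v_{\ell+1}).
\]
Since $\alpha_2>\sigma$, the lemma follows by taking positive parts and adding
$\sigma(v_2-2v_3)^+$ to both sides.
\end{proof}

\begin{theorem}\label{t:main}
In every downward-closed permutation environment, $\RSB$ is incentive compatible
and is a $3.65$-approximation to $\EFO^{(2)}(\vals)$ for every $\vals$.
\end{theorem}

\begin{proof}
$\RSB$ is a fixed convex combination of feasible IC mechanisms, so it is
feasible and IC. By Lemma~\ref{l:sum},
\[
\beta<\tfrac73+1+0.019+0.297<3.65 .
\]
It remains to show that $\beta\cdot\IC^{\RSB}(\vals)\ge\EFO^{(2)}(\vals)$.

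Combine Lemmas~\ref{l:est} and~\ref{l:error}. Write
$\max\{v_2,2v_3\}=2v_3+(v_2-2v_3)^+$, apply Lemma~\ref{l:hinge}, and use
$cu\ge\sum_{\ell=3}^5\tau^{\ell-1}c_\ell v_{\ell+1}$. The result is
\begin{equation}\label{eq:upper}
\EFO^{(2)}(\vals)\le W\cdot\IC^{\RS}(\vals)
+c\sum_{\ell=2}^5\alpha_\ell(v_2-r_\ell v_{\ell+1})^+
+\sum_{\ell\ge2}d_\ell\,c_\ell\,v_{\ell+1},
\end{equation}
where $d_2=2\sigma+\tau^2$, $d_\ell=e_\ell-\sigma\tau^{\ell-1}$ for
$\ell=3,4,5$, and $d_\ell=e_\ell$ for $\ell\ge6$.

By Lemma~\ref{l:buy} and \eqref{eq:vic}, $\beta\cdot\IC^{\RSB}(\vals)$ is at
least the right side of \eqref{eq:upper} with each $d_\ell$ replaced by a
coefficient $d'_\ell$. For $\ell\ge6$ this coefficient is $d'_\ell=e_\ell=d_\ell$.
The other four are
\begin{align*}
d'_2&=0.79\cdot\tfrac32=1.185,
 & d_2&=\tfrac{58}{49}<1.184,\\
d'_3&=0.071\cdot\tfrac{19}{9}>0.149,
 & d_3&=\tfrac{51}{343}<0.149,\\
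d'_4&=0.089\cdot\tfrac{369}{125}>0.262,
 & d_4&=\tfrac{4371}{16807}<0.261,\\
d'_5&=0.05\cdot\tfrac{9031}{2401}+5\cdot0.019>0.283,
 & d_5&=\tfrac{233043}{823543}<0.283 .
\end{align*}
So $d'_\ell\ge d_\ell$ for every $\ell\ge2$, which proves the theorem.
\end{proof}

With three agents no sampling is needed. In that case Lemma~\ref{l:buy} extends
the optimal digital good guarantee of~\cite{HM05} to all of our environments.

\begin{corollary}
For $n=3$, the best approximation factor that can be guaranteed in every
downward-closed permutation environment is exactly $13/6$.
\end{corollary}

\begin{proof}
Give weight $2$ to $\Buy_{2,3/2}$ and weight $\frac16$ to $\Vic_2$. Since
$\gamma(2,\frac32)=\frac43$, the weighted sum of their revenues is at least
\[
c\,\big(\tfrac83v_3+(2v_2-3v_3)^++\tfrac13v_3\big)=c\max\{2v_2,3v_3\}.
\]
By \eqref{eq:height} and \eqref{eq:efo}, this is at least $\EFO^{(2)}(\vals)$.
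Dividing by the total weight gives a $13/6$-approximation. No smaller factor is
possible for a digital good with three bidders~\cite{GHKS04}.
\end{proof}

\end{document}
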